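# Gradual convergence of Langevin dynamics at degenerate minima in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrera, da Costa and Jara proved that small-noise Langevin dynamics in an even, convex, one-dimensional potential with a degenerate power-law minimum has a total variation profile and no cutoff. We prove a profile theorem in every dimension, allowing anisotropic minima and assuming neither symmetry nor convexity. The limit is a diffusion on the flattest directions, driven by a free energy. The profile is obtained for the worst starting point in general, and for each starting point at finite-order minima that are locally convex or of corank one. For convex potentials we also locate the mixing time without any scaling hypothesis. If the Hessian is Hölder continuous, cutoff from a point other than the minimum occurs exactly when the minimum is nondegenerate.

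## 1. Introduction

Throughout, $V\in C^2(\mathbb R^d)$ satisfies
$$V(0)=0,\qquad \inf_{|z|\ge r}V(z)>0\ \text{ for all } r>0,\qquad \int e^{-2V}<\infty. \tag{1}$$
This holds for every convex $V$ with unique minimizer $0$ and $V(0)=0$. For $\varepsilon\in(0,1]$ consider
$$dX_t=-\nabla V(X_t)\,dt+\sqrt\varepsilon\,dB_t,\qquad X_0=x, \tag{2}$$
whose invariant law is $\mu_\varepsilon\propto e^{-2V/\varepsilon}dz$. With $\|\rho-\rho'\|=\sup_A|\rho(A)-\rho'(A)|$, put
$$\mathrm{TV}_\varepsilon(x,t)=\|\mathrm{Law}(X_t)-\mu_\varepsilon\|,\qquad t_{\rm mix}(\eta)=\inf\{t:\mathrm{TV}_\varepsilon(x,t)\le\eta\}.$$
Let $\varphi_t$ be the flow of $-\nabla V$, and let $\mathcal B=\{x:\varphi_t(x)\to0\}$ be the basin of $0$. For convex $V$ we have $\mathcal B=\mathbb R^d$.

There is *cutoff* if, for some $t_\varepsilon>0$, the distance $\mathrm{TV}_\varepsilon(x,ct_\varepsilon)$ tends to $1$ for $0<c<1$ and to $0$ for $c>1$, as $\varepsilon\to0$. A *gradual profile* is a continuous decreasing bijection $D:(0,\infty)\to(0,1)$. If $\mathrm{TV}_\varepsilon(x,a_\varepsilon t)\to D(t)$ for a gradual profile $D$, then there is no cutoff and $t_{\rm mix}(\eta)\sim a_\varepsilon D^{-1}(\eta)$.

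### 1.1 Previous results

Barrera, da Costa and Jara [BCJ] take $d=1$ and $V$ even and convex, with a growth condition and with $V'(z)\sim C_0|z|^{1+\alpha}\operatorname{sgn}z$ at $0$ for some $\alpha>0$. They prove that $\mathrm{TV}_\varepsilon(x,\varepsilon^{-\alpha/(2+\alpha)}t)$ converges to the distance to equilibrium of a diffusion started at $\operatorname{sgn}(x)\infty$. To my knowledge this is still the strongest total variation profile theorem for (2) at a degenerate minimum. The closest other results are the following.

- Barrera and Jara [BJ1, BJ2] prove cutoff at hyperbolic attractors under coercivity assumptions.
- Salez [Sa] shows that for convex potentials the mixing window is $O(\lambda^{-1}+\sqrt{t_{\rm mix}/\lambda})$, where $\lambda$ is the spectral gap. Pedrotti and Salez [PS1, PS2] give refinements and extensions. These are sufficient conditions for cutoff.
- Avelin and Barrera [AB] treat one-dimensional monomial potentials in a truncated $\chi^2$ distance.
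- At multidimensional degenerate minima, Bras [Br] obtains anisotropic scaling limits of $\mu_\varepsilon$. Monmarché [Mo, Prop. 9] bounds the log-Sobolev constant under an isotropic lower bound on the Hessian.

### 1.2 The profile theorem

**Hypothesis (H).** In suitable orthonormal coordinates there are

- real numbers $m_1,\dots,m_d\ge2$ with $m:=\max_i m_i>2$,
- a smooth local diffeomorphism $\Phi$ with $\Phi(0)=0$ and $\Phi'(0)=I$,
- a function $P\in C^2(\mathbb R^d)$ that is positive away from $0$,

such that, with $\Lambda_\varepsilon=\operatorname{diag}(\varepsilon^{1/m_i})$,
$$G_\varepsilon:=\varepsilon^{-1}\,V\circ\Phi\circ\Lambda_\varepsilon\longrightarrow P\quad\text{in } C^1_{\rm loc}(\mathbb R^d)\text{ as }\varepsilon\to0 .$$

Let $E=\operatorname{span}\{e_i:m_i=m\}$, with orthogonal projection $\Pi$, and set
$$a_\varepsilon=\varepsilon^{2/m-1},\qquad b_\varepsilon=\varepsilon^{1/m},\qquad \beta=\frac1{m-2},\qquad W(y)=-\frac12\log\int_{E^\perp}e^{-2P(y+z)}dz\quad(y\in E).$$
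If $E=\mathbb R^d$, then $W=P$. Let $S_t$ be the transition semigroup of
$$dY_t=-\nabla W(Y_t)\,dt+dB_t\quad\text{on } E,$$
and let $\nu\propto e^{-2W}dy$ be its invariant law.

Call $0$ a *degenerate minimum of finite order* if $V$ is $C^\infty$ near $0$, the matrix $\nabla^2V(0)$ is singular, and $V(z)\ge c|z|^N$ near $0$ for some $c,N>0$. For real-analytic $V$ the last condition is automatic, by Łojasiewicz's inequality. We single out three classes:

- **(I)** $d=1$ and (H) holds.
- **(II)** $0$ is a degenerate minimum of finite order, and $V$ is convex near $0$.
- **(III)** $0$ is a degenerate minimum of finite order, and $\dim\ker\nabla^2V(0)=1$.

**Theorem 1.**

**(a)** *Assume* (H). *For every compact neighbourhood $K\subset\mathcal B$ of $0$ and every $t>0$,*
$$\lim_{\varepsilon\to0}\ \sup_{x\in K}\mathrm{TV}_\varepsilon(x,a_\varepsilon t)=\bar D(t):=\sup_{y\in E}\|S_t(y,\cdot)-\nu\|,$$
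*and $\bar D$ is a gradual profile.*

**(b)** *Hypothesis* (H) *holds in classes* (II) *and* (III). *In each of* (I)–(III), *for every $x\in\mathcal B$ there is $u\in E$ such that, for all $t>0$, the weak limit $\rho^u_t=\lim_{r\to\infty}S_t(ru,\cdot)$ exists and*
$$\lim_{\varepsilon\to0}\mathrm{TV}_\varepsilon(x,a_\varepsilon t)=\|\rho_t^u-\nu\|.$$
*The right side is a gradual profile. In* (I) *one can take $u=\operatorname{sgn}x$. In* (II) *one can take $u=\lim_{t\to\infty}t^\beta\varphi_t(x)$, and this limit exists.*

**(c)** *Assume* (H) *with all $m_i$ equal, and let $x\in\mathcal B$. Every sequence $\varepsilon\to0$ has a subsequence along which $\mathrm{TV}_\varepsilon(x,a_\varepsilon\,\cdot)$ converges to a gradual profile. In particular there is no cutoff.*

The theorem of [BCJ] is the even, convex case of (I), with $m=2+\alpha$. Class (III) contains $y^4+(z-y^2)^2$, which is not convex in any neighbourhood of $0$. Class (II) contains $y^8+y^4z^2+z^4$, for which $a_\varepsilon=\varepsilon^{-3/4}$ and
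$$W(y)=y^8-\tfrac12\log\int e^{-2y^4z^2-2z^4}dz .$$
So the fast directions leave an entropic force in the limit, and $W$ need not be homogeneous.

The proof in [BCJ] uses the order of the real line, and total variation convergence of the rescaled laws to the limit law. When $E\ne\mathbb R^d$ these laws are mutually singular. We use a uniform heat kernel bound and compactness instead.

For nonconvex minima of corank at least two satisfying (H), we obtain (a), and also (c) when the exponents are equal. We do not claim a limit for each individual starting point in that case.

### 1.3 Arbitrary convex potentials

The next theorem needs no scaling hypothesis. Put
$$r_\varepsilon=\max\{|z|:V(z)\le\varepsilon\},\qquad \tau_\varepsilon=r_\varepsilon^2/\varepsilon,\qquad T_\varepsilon=\inf\{t\ge0:V(\varphi_t(x))\le\varepsilon\}.$$

**Theorem 2.** *Let $V$ be convex and let $x\in\mathbb R^d$.*

**(a)** *For $\eta\in(0,1)$ there is $C=C(d,\eta)$ such that, for all $\varepsilon$,*
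$$|t_{\rm mix}(\eta)-T_\varepsilon|\le C\big(\tau_\varepsilon+\sqrt{\tau_\varepsilon T_\varepsilon}\big),\qquad t_{\rm mix}(\eta)\ge\tau_\varepsilon/C .$$
*In particular, $T_\varepsilon/\tau_\varepsilon\to\infty$ implies cutoff at time $T_\varepsilon$.*

**(b)** *There is no cutoff if $x=0$, or if $\liminf_{z\to0}V(z)/|z|^p<\infty$ for some $p>2$.*

**(c)** *If $d=1$, there is cutoff if and only if $T_\varepsilon/\tau_\varepsilon\to\infty$.*

The error term in (a) has the form of Salez's window bound. The new points are the deterministic location $T_\varepsilon$ and the obstructions to cutoff in (b) and (c).

**Corollary 3.** *Let $V$ be convex, with $\nabla^2V$ Hölder continuous at $0$. There is cutoff from $x$ if and only if $x\ne0$ and $\nabla^2V(0)$ is invertible. If $V$ is real-analytic and $\nabla^2V(0)$ is singular, there is a gradual profile from every $x\in\mathbb R^d$.*

*Proof.* If the Hessian is invertible and $x\ne0$, then $\tau_\varepsilon$ is bounded and $T_\varepsilon\to\infty$, so Theorem 2(a) applies. If $v\neq0$ lies in its kernel, then $V(tv)=O(|t|^{2+\gamma})$ for some $\gamma>0$. This case and the case $x=0$ are covered by Theorem 2(b). The last assertion is Theorem 1(b) for class (II). ∎

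Section 6 shows that "Hölder continuous" cannot be replaced by "continuous", nor "real-analytic" by "$C^\infty$".

**Standard facts.** Let $U\in C^2$ and suppose $\pi\propto e^{-2U}$ is a probability measure. The diffusion $dY=-\nabla U\,dt+dB$ does not explode, and has a positive, continuous, symmetric transition density with respect to $\pi$. Its Dirichlet form is $\frac12\int|\nabla f|^2d\pi$ on $H^1(\pi)$, in which $C_c^\infty$ is dense. Killing on exit from an open set corresponds to taking the closure of the test functions supported in that set.

## 2. A uniform heat kernel bound

Assume (H). Constants do not depend on $\varepsilon$, which is taken small.

### 2.1 Localization

Passing to the limit in $G_\varepsilon\circ\Lambda_\lambda=\lambda G_{\varepsilon\lambda}$ gives $P\circ\Lambda_\lambda=\lambda P$. Hence $P\asymp\sum|z_i|^{m_i}$, and the first two derivatives of $P$ grow at most polynomially. In particular $W\in C^2$. Also $\xi\cdot\nabla P=P$ for the vector field $\xi(z)=(z_i/m_i)_i$.

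Let $G=V\circ\Phi$. Write $z=\Lambda_\lambda\omega$ with $\lambda=P(z)$, and apply (H) on the compact set $\{P(\omega)=1\}$. This shows that, near $0$,
$$\tfrac12P\le G\le2P,\qquad \xi\cdot\nabla G\ge\tfrac12P,\qquad|\partial_iG|\le CP^{1-1/m_i},\qquad |z|^m\le CP. \tag{3}$$
By (1), we can fix $\delta>0$ so small that $\{V\le2\delta\}$ lies in the image under $\Phi$ of a closed ball on which $\Phi$ is a diffeomorphism and (3) holds. Put
$$O=\{V<2\delta\},\qquad O'=\{V<\delta\},$$
and let $\sigma$ be the exit time of $X$ from $O$. By (3), the only critical point of $V$ in $\bar O$ is $0$.

**Lemma 4.** *We have $\mu_\varepsilon(O)\to1$, and $\sup_{x\in O'}\mathbb P_x(\sigma\le a_\varepsilon t)\to0$ for each $t$. For compact $K\subset\mathcal B$ there is $t_0$ with $\varphi_{t_0}(K)\subset O'$, and $|X_{t_0}-\varphi_{t_0}(x)|=O(\sqrt\varepsilon)$ in probability, uniformly in $x\in K$.*

*Proof.* The integral of $e^{-2V/\varepsilon}$ over $O^c$ is at most $Ce^{-4\delta/\varepsilon}$, while over $O'$ it is at least $ce^{-2\delta/\varepsilon}$. This gives the first claim.

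The generator of (2) maps $e^{V/\varepsilon}$ to $\frac12e^{V/\varepsilon}(\Delta V-|\nabla V|^2/\varepsilon)$. This is negative on $O\setminus O'$ and at most $Ce^{\delta/\varepsilon}$ on $O'$. Optional stopping gives $\mathbb P_x(\sigma\le t)\le(1+Ct)e^{-\delta/\varepsilon}$ for $x\in O'$.

Finally, $t_0$ exists by compactness, because $O'$ is open and forward invariant. The last estimate follows from Gronwall's lemma in a neighbourhood of the deterministic trajectories. ∎

### 2.2 Rescaling

Let $Z_t=\Lambda_\varepsilon^{-1}\Phi^{-1}(X_{a_\varepsilon t})$, killed on leaving $\Omega_\varepsilon=\Lambda_\varepsilon^{-1}\Phi^{-1}(O)$. Its semigroup $S^\varepsilon_t$ is symmetric with respect to the image $\pi_\varepsilon$ of $\mu_\varepsilon(\cdot\,|\,O)$. On $\Omega_\varepsilon$ we have $\pi_\varepsilon=e^{-2U_\varepsilon}dz$, where
$$U_\varepsilon(z)=G_\varepsilon(z)-\tfrac12\log\det\Phi'(\Lambda_\varepsilon z)+c_\varepsilon .$$
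The first three bounds in (3) are scale invariant, so they hold for $G_\varepsilon$ on $\Omega_\varepsilon$. By dominated convergence, $c_\varepsilon$ converges. The density of $\pi_\varepsilon$ is then at most $Ce^{-P}$, and converges locally uniformly to that of $\pi\propto e^{-2P}dz$. The image of $\pi$ under $\Pi$ is $\nu$.

Put $\Gamma_\varepsilon=\Lambda_\varepsilon/b_\varepsilon$. This diagonal matrix has entries in $(0,1]$, is the identity on $E$, and tends to $\Pi$. By (3), on $\Omega_\varepsilon$,
$$U_\varepsilon+|\nabla U_\varepsilon|\le C(1+P),\qquad \xi\cdot\nabla U_\varepsilon\ge\tfrac12P-C,\qquad|\Gamma_\varepsilon\xi|\le CP^{1/m}, \tag{4}$$
and $U_\varepsilon\ge-C$. For the last bound in (4), note that $|\Gamma_\varepsilon\xi(z)|\le|\Lambda_\varepsilon z|/b_\varepsilon\le CP(\Lambda_\varepsilon z)^{1/m}/b_\varepsilon$.

Since $\varepsilon a_\varepsilon=b_\varepsilon^2$, the Dirichlet form of $Z$ is
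$$\mathcal E_\varepsilon(f,g)=\frac12\int\big\langle \Gamma_\varepsilon^{-1}\nabla f,\;A_\varepsilon\Gamma_\varepsilon^{-1}\nabla g\big\rangle\,d\pi_\varepsilon,\qquad A_\varepsilon(z)=(\Phi'^{\,T}\Phi')^{-1}(\Lambda_\varepsilon z). \tag{5}$$
We write $\mathcal E_\varepsilon(f)=\mathcal E_\varepsilon(f,f)$. Here $cI\le A_\varepsilon\le CI$, and $A_\varepsilon\to I$ pointwise.

**Lemma 5.** *For each $t>0$ we have $\|S_t^\varepsilon\|_{L^1(\pi_\varepsilon)\to L^\infty}\le C_t$, with $C_t$ independent of $\varepsilon$.*

*Proof.* We prove an entropy–energy inequality and then use Nash's argument. This route to heat kernel bounds is classical [DS, BGL]; the point here is uniformity in $\varepsilon$.

Let $f\in C_c^\infty(\Omega_\varepsilon)$ with $\int f^2d\pi_\varepsilon=1$. Put
$$\varrho=f^2e^{-2U_\varepsilon},\qquad M=1+\int P\varrho\,dz,\qquad \mathcal E=\mathcal E_\varepsilon(f).$$
The identity $\int\operatorname{div}(\varrho\,\xi)\,dz=0$ reads
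$$2\int\varrho\;\xi\cdot\nabla U_\varepsilon\,dz=\sum_i\frac1{m_i}+2\int f\,\langle\Gamma_\varepsilon\xi,\Gamma_\varepsilon^{-1}\nabla f\rangle\,d\pi_\varepsilon .$$
By (4), Cauchy–Schwarz and Jensen's inequality, $M\le C+C\sqrt{\mathcal E}\,M^{1/m}$. Since $M\ge1$,
$$M\le C(1+\mathcal E)^\theta,\qquad\theta=\frac m{2m-2}\in(\tfrac12,1).$$
By (4) again, $\|\nabla\varrho\|_{L^1(dz)}\le C(\sqrt{\mathcal E}+M)$. Jensen's inequality and the $L^1$ Sobolev inequality give
$$\int\varrho\log\varrho\,dz\le d\log\|\varrho\|_{L^{d/(d-1)}(dz)}\le d\log\big(C\|\nabla\varrho\|_{L^1(dz)}\big),$$
where $d/(d-1)=\infty$ if $d=1$. Therefore
$$\int f^2\log f^2\,d\pi_\varepsilon=\int\varrho\log\varrho\,dz+2\int U_\varepsilon\varrho\,dz\le C(1+\mathcal E)^\theta .$$
By Jensen's inequality the left side is at least $-2\log\|f\|_1$, where norms now refer to $\pi_\varepsilon$. By homogeneity and density, every nonzero $f$ in the form domain satisfies
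$$\log\frac{\|f\|_2^2}{\|f\|_1^2}\le C\Big(1+\frac{\mathcal E_\varepsilon(f)}{\|f\|_2^2}\Big)^\theta. \tag{6}$$

Take $f\in L^2$ with $\|f\|_1=1$, and let $L(t)=\log\|S_t^\varepsilon f\|_2^2$. Since $\|S_t^\varepsilon f\|_1\le1$, inequality (6) gives $L'\le2-c\,L_+^{1/\theta}$. Because $1/\theta>1$, this bounds $L(t)$ by a constant depending on $t$ but not on $L(0)$. Thus $\|S_t^\varepsilon\|_{1\to2}\le C_t$. By symmetry, $\|S^\varepsilon_{2t}\|_{1\to\infty}\le\|S_t^\varepsilon\|_{1\to2}^2$. ∎

## 3. The limit dynamics and the worst-case profile

Fix $\chi\in C_c^\infty(\Phi^{-1}(O'))$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $f\in C_c^\infty(E)$ set $f_\varepsilon(z)=f(\Pi z)\chi(\Lambda_\varepsilon z)$. Then
$$\Gamma_\varepsilon^{-1}\nabla f_\varepsilon(z)=\chi(\Lambda_\varepsilon z)\nabla f(\Pi z)+b_\varepsilon f(\Pi z)(\nabla\chi)(\Lambda_\varepsilon z). \tag{7}$$
This is uniformly bounded and converges pointwise to $\nabla f(\Pi z)\in E$.

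**Proposition 6.** *There are constants $C_t$ with the following property. Let $\varepsilon\to0$ along a sequence, with initial laws satisfying $\mathbb P(X_0\in O')\to1$. Along a subsequence there are probability densities $(h_t)_{t>0}$ with respect to $\nu$ such that*
$$h_t\le C_t,\qquad h_{t+s}=S_sh_t, \tag{8}$$
*and, for every $t>0$,*
$$X_{a_\varepsilon t}/b_\varepsilon\Rightarrow h_t\nu,\qquad\|\mathrm{Law}(X_{a_\varepsilon t})-\mu_\varepsilon\|\to\|h_t\nu-\nu\|. \tag{9}$$
*If $f\in C_c^\infty(E)$ is a probability density for $\nu$ and $Z_0$ has law proportional to $f_\varepsilon\pi_\varepsilon$, then $h_t=S_tf$.*

*Proof.* We may condition on $X_0\in O'$. Let $h_t^\varepsilon$ be the sub-probability density of the killed process $Z_t$ with respect to $\pi_\varepsilon$.

*Compactness.* By Lemma 5, $h_t^\varepsilon=S^\varepsilon_{t/2}h^\varepsilon_{t/2}\le C_t$. By the spectral theorem, $\mathcal E_\varepsilon(h_t^\varepsilon)$ and $\|\partial_th_t^\varepsilon\|_{L^2(\pi_\varepsilon)}$ are bounded uniformly in $\varepsilon$ and $t\ge t_1$, for each $t_1>0$.

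By (5), $h^\varepsilon_t$ is bounded in $H^1_{\rm loc}$, and $\partial_ih_t^\varepsilon\to0$ in $L^2_{\rm loc}$ whenever $m_i<m$. The Rellich and Arzelà–Ascoli theorems give a subsequence along which, for all $t>0$, $h_t^\varepsilon\to h_t$ strongly in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. The limit depends only on $\Pi z$. As a function on $E$ it is bounded by $C_t$. Locally in $t>0$, it is bounded in $H^1(\nu)$ and Lipschitz in $t$ with values in $L^2(\nu)$.

*Proof of (9).* The functions $h_t^\varepsilon$ are uniformly bounded, and the densities of $\pi_\varepsilon$ are dominated by $Ce^{-P}$. Hence $h^\varepsilon_t\pi_\varepsilon\to h_t\pi$ and $\pi_\varepsilon\to\pi$ in total variation. By Lemma 4, killing and conditioning on $O$ change the laws by $o(1)$. So $h_t$ has mass one, and the second limit in (9) holds. The first holds because $\Phi(\Lambda_\varepsilon z)/b_\varepsilon\to\Pi z$ locally uniformly.

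*The limit equation.* For $f\in C_c^\infty(E)$ and $0<t<t'$,
$$\int(h^\varepsilon_{t'}-h^\varepsilon_t)f_\varepsilon\,d\pi_\varepsilon=-\int_t^{t'}\mathcal E_\varepsilon(h_s^\varepsilon,f_\varepsilon)\,ds .$$
By (7) and the energy bound,
$$\mathcal E_\varepsilon(h_s^\varepsilon,f_\varepsilon)=\frac12\int\nabla h_s^\varepsilon\cdot\nabla f(\Pi z)\,d\pi_\varepsilon+o(1).$$
This tends to $\frac12\int\nabla h_s\cdot\nabla f\,d\nu$: use weak convergence on a large ball and Cauchy–Schwarz outside it. Dominated convergence gives
$$\int(h_{t'}-h_t)f\,d\nu=-\frac12\int_t^{t'}\!\!\int\nabla h_s\cdot\nabla f\,d\nu\,ds .$$
By density this holds for all $f\in H^1(\nu)$. It follows that $s\mapsto\int h_s\,S_{t'-s}f\,d\nu$ is constant on $[t,t']$ for $f$ in the domain of the generator. This proves (8).

*The special initial law.* In this case $\mathcal E_\varepsilon(h_0^\varepsilon)\le C$ by (7). The spectral theorem gives $\|h_t^\varepsilon-h_0^\varepsilon\|_2^2\le Ct$. So $h_t\to f$ in $L^2(\nu)$ as $t\to0$, and (8) gives $h_t=S_tf$. ∎

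Call a family of probability densities satisfying (8) an *entrance law*, and write $D_h(t)=\|h_t\nu-\nu\|$.

**Lemma 7.** *If $h$ is an entrance law, then $D_h$ is continuous. If also $D_h(0+)=1$, then $D_h$ is a gradual profile. The function $\bar D$ is a gradual profile.*

*Proof.* Let $p_t$ be the density of $S_t$ with respect to $\nu$. The last part of Proposition 6 shows that $p_t\le C_t$. So each family $p_t(y,\cdot)$ is an entrance law.

Choose a closed ball $B$ with $C_t\nu(B^c)\le\frac12$. Then $S_t(y,B)\ge\frac12$ for all $y\in E$. Hence $p_{2t}(y,y')\ge\frac12\min_{B\times B}p_t>0$ for $y\in E$ and $y'\in B$. This is Doeblin's condition. For every $t>0$ it gives $q_t<1$ such that
$$\|\rho S_t-\nu\|\le q_t\|\rho-\nu\|\quad\text{for all probability measures }\rho .$$
Thus $D_h$ and $\bar D$ are less than $1$, tend to $0$ at infinity, and decrease strictly while positive.

By (8) and the spectral theorem, $t\mapsto h_t\in L^2(\nu)$ is locally Lipschitz on $(0,\infty)$, uniformly over entrance laws. So $D_h$ and $\bar D$ are continuous.

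The operators $S_s$ are injective on $L^2(\nu)$. Hence $D_h(t)=0$ would force $h_s=1$ for all $s<t$, which is impossible if $D_h(0+)=1$. This applies in particular to $h_t=p_t(0,\cdot)$, so $\bar D>0$ and $\bar D(0+)=1$. ∎

**Proof of Theorem 1(a).** For the upper bound, take any sequence $\varepsilon\to0$ and any $x_\varepsilon\in K$. With $t_0$ from Lemma 4, apply Proposition 6 to $X_{t_0+\cdot}$. Let $0<s<t'<t$. Since $a_\varepsilon\to\infty$, along the subsequence we eventually have
$$\mathrm{TV}_\varepsilon(x_\varepsilon,a_\varepsilon t)\le\mathrm{TV}_\varepsilon(x_\varepsilon,t_0+a_\varepsilon t')\longrightarrow\|(h_s\nu)S_{t'-s}-\nu\|\le\bar D(t'-s).$$
Now let $s\to0$ and $t'\to t$.

For the lower bound, choose $\chi$ supported in $\Phi^{-1}(K\cap O')$. The special initial laws of Proposition 6 then give $X_0\in K$. By convexity of total variation,
$$\liminf_{\varepsilon\to0}\ \sup_{x\in K}\mathrm{TV}_\varepsilon(x,a_\varepsilon t)\ge\|(f\nu)S_t-\nu\| .$$
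Let $f\nu\Rightarrow\delta_y$, use lower semicontinuity of total variation, and take the supremum over $y$. ∎

## 4. A fixed starting point

Fix $x\in\mathcal B$ and take $t_0$ from Lemma 4. Under (H), every sequence $\varepsilon\to0$ has a subsequence along which Proposition 6, applied to $X_{t_0+\cdot}$, yields an entrance law $h$. Monotonicity in time and continuity of $D_h$ remove the shift by $t_0$. So along that subsequence
$$\mathrm{TV}_\varepsilon(x,a_\varepsilon t)\to D_h(t)\qquad(t>0).$$
By Lemma 7, it remains to show that $D_h(0+)=1$ and, for part (b), that $h_t\nu=\rho_t^u$ for every such subsequence.

### 4.1 Part (c) and class (I)

Suppose all $m_i$ are equal. By (3), $|\nabla V(z)|\le C|z|^{m-1}$ near $0$. So $X_{a_\varepsilon\cdot}/b_\varepsilon$ has unit noise, and its drift is bounded on compact sets uniformly in small $\varepsilon$.

If $x\ne0$, the starting point $x/b_\varepsilon$ tends to infinity. To reach $\{|y|<R\}$ by time $2s$, the process must hit $\{|y|=R+1\}$ and then leave $\{R<|y|<R+2\}$ within time $2s$. This probability tends to $0$ as $s\to0$, uniformly in small $\varepsilon$. Thus $h_s\nu$ escapes to infinity as $s\to0$. If $x=0$, the same drift bound gives $h_s\nu\Rightarrow\delta_0$. In both cases $D_h(0+)=1$, which proves (c).

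If $d=1$ and $x\neq0$, the same argument with half-lines shows that $h_s\nu$ escapes to $\operatorname{sgn}(x)\infty$. The laws $S_t(y,\cdot)$ increase stochastically with $y$, and they are tight because $p_t\le C_t$. So they converge as $y\to\pm\infty$. Letting $s\to0$ in $h_{t+s}\nu=(h_s\nu)S_t$ gives $h_t\nu=\rho_t^{\operatorname{sgn}x}$, including when $x=0$. This proves (b) in class (I).

### 4.2 Identifying the entrance law from the gradient flow

In what follows we may decrease $\delta$.

**Lemma 8.** *Assume* (H), *with $W$ convex. Let $\Psi$ be a $C^2$ map from a neighbourhood of $\bar O$ to $\mathbb R^d$, with $\Psi(0)=0$ and $\Psi'(0)v=v$ for $v\in E$. Suppose that*
$$\big\langle\Psi(z)-\Psi(z'),\ \Psi'(z)\nabla V(z)-\Psi'(z')\nabla V(z')\big\rangle\ge0\qquad(z,z'\in O), \tag{10}$$
*and that $t^\beta\Psi(\varphi_t(x))\to u\in E$ as $t\to\infty$. Then $\rho^u_t$ exists, $h_t\nu=\rho_t^u$, and $D_h(0+)=1$.*

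*Proof.* Let $A$ be the event $|X_{t_0}-\varphi_{t_0}(x)|\le\sqrt\varepsilon\,a_\varepsilon^{1/4}$. Its probability tends to $1$, and $\sqrt\varepsilon\,a_\varepsilon^{1/4}=o(b_\varepsilon)$. On $A$, put
$$N_t=\Psi(X_{t_0+t})-\Psi(\varphi_{t_0+t}(x)),$$
stopped when $X_{t_0+\cdot}$ leaves $O$. In Itô's formula for $|N_t|^2$, the terms containing $\nabla V$ have a nonpositive sum by (10). The remaining drift is $O(\varepsilon)$. Hence
$$\mathbb E\big[|N_{a_\varepsilon t}|^2\mathbf 1_A\big]\le o(b_\varepsilon^2)+C\varepsilon a_\varepsilon t=b_\varepsilon^2\,(o(1)+Ct).$$
Since $a_\varepsilon^\beta=1/b_\varepsilon$, we have $\Psi(\varphi_{t_0+a_\varepsilon t}(x))/b_\varepsilon\to t^{-\beta}u$. Lemma 4, (9) and Fatou's lemma now give
$$\int|y-t^{-\beta}u|^2\,h_t(y)\,\nu(dy)\le Ct. \tag{11}$$
As $t\to0$, the law $h_t\nu$ therefore concentrates on a ball of radius $t^{1/4}$. The $\nu$-measure of that ball tends to $0$, so $D_h(0+)=1$.

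Since $W$ is convex, the distance between two copies of $Y$ driven by the same noise does not increase. By (11), the quadratic Wasserstein distance between $S_t(s^{-\beta}u,\cdot)$ and $h_{t+s}\nu$ is at most $\sqrt{Cs}$. Letting $s\to0$ finishes the proof. ∎

We also use Taylor's formula in the following form. Suppose $G=V\circ\Phi$ is smooth, with Taylor coefficients $c_\alpha$, and the $m_i$ are integers. With the weight $w(\alpha)=\sum\alpha_i/m_i$,
$$G_\varepsilon(z)=\sum_{|\alpha|\le m}c_\alpha\,\varepsilon^{w(\alpha)-1}z^\alpha+O(\varepsilon^{1/m})\quad\text{in }C^1_{\rm loc}. \tag{12}$$

### 4.3 Class (III)

Use orthonormal coordinates $(y,z)\in\mathbb R\times\mathbb R^{d-1}$, with the $y$-axis equal to $\ker\nabla^2V(0)$. Then $H=\nabla_z^2V(0)$ is positive definite. The equation $\nabla_zV=0$ has a smooth local solution $z=\psi(y)$, with $\psi(0)=\psi'(0)=0$. By the finite order assumption,
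$$V(y,\psi(y))=cy^m+O(y^{m+1})$$
with $c>0$ and $m\ge4$ even.

Put $\Phi(y,z)=(y,z+\psi(y))$, with exponents $(m,2,\dots,2)$. The Taylor series of $V\circ\Phi$ has no terms linear in $z$. It therefore consists of $P=cy^m+\frac12\langle Hz,z\rangle$ and monomials of weight greater than $1$. By (12), hypothesis (H) holds, with $E=\mathbb R$ and $W=cy^m+\text{const}$.

We use the reduction theorem of centre manifold theory, that is, the smoothness of the strong stable foliation [SSTC, Ch. 5]. It applies because the linearization of $-\nabla V$ has one zero eigenvalue and all others negative. It states that, for every finite $k$, there are $C^k$ local coordinates in which the centre coordinate satisfies an autonomous equation. Explicitly, there are real $C^k$ functions $\Psi$ and $g$, defined near the origins of $\mathbb R^d$ and $\mathbb R$, with
$$\nabla\Psi\cdot\nabla V=g\circ\Psi,\qquad\Psi(0)=g(0)=g'(0)=0,\qquad\nabla\Psi(0)\ne0 .$$
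Take $k=m$. Differentiating at $0$ gives $\nabla^2V(0)\nabla\Psi(0)=0$, so we may normalize $\nabla\Psi(0)=(1,0)$.

On the curve $z=\psi(y)$ we have $\Psi=y+O(y^2)$ and $\nabla\Psi\cdot\nabla V=cm\,y^{m-1}(1+O(y))$. Hence $g(s)\sim cm\,s^{m-1}$. Since $g\in C^m$, also $g'(s)\sim cm(m-1)s^{m-2}$. So $g$ is increasing near $0$, which gives (10).

For large $t$, the function $s(t)=\Psi(\varphi_t(x))$ solves $s'=-g(s)$ and tends to $0$. Either it vanishes identically, or it has constant sign and $(|s|^{2-m})'\to cm(m-2)$. In both cases $t^\beta s(t)$ converges. Lemma 8 proves (b) in class (III).

### 4.4 Class (II)

The first step is the normal form of Schulz [Sc]. We include a proof.

**Lemma 9.** *In class* (II), *hypothesis* (H) *holds with $\Phi=\mathrm{id}$ and $P$ a convex polynomial. For some $\kappa>0$, we have $\Gamma_\varepsilon=\Pi+O(\varepsilon^\kappa)$ and, locally uniformly, $G_\varepsilon=P+O(\varepsilon^\kappa)$.*

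*Proof.* For integers $j\ge2$ let $E_j=\{v:V(tv)=O(|t|^j)\text{ as }t\to0\}$. These sets are subspaces, because $0\le V(t(v+v'))\le\frac12V(2tv)+\frac12V(2tv')$. They decrease from $E_2=\mathbb R^d$ to $\{0\}$, and $E_3\ne\{0\}$. Choose an orthonormal basis and integers $m_i$ with $E_j=\operatorname{span}\{e_i:m_i\ge j\}$.

Near $0$, convexity gives
$$0\le V(z)\le\frac1d\sum_iV(d\,z_ie_i)\le C\sum_i|z_i|^{m_i}.$$
So $G_\varepsilon$ is locally bounded, uniformly in $\varepsilon$. By (12), $c_\alpha=0$ whenever $w(\alpha)<1$. Hence $G_\varepsilon$ converges in $C^1_{\rm loc}$, at a polynomial rate, to $P=\sum_{w(\alpha)=1}c_\alpha z^\alpha$. This limit is convex and nonnegative.

The zero set of $P$ is convex and contains $0$. A polynomial vanishing on a convex set vanishes on its affine hull, so the zero set is a subspace. It is invariant under $\Lambda_{1/2}$. If it were nontrivial, it would contain an eigenvector $v\in\operatorname{span}\{e_i:m_i=j\}$ for some $j$. Then $V(tv)=o(|t|^j)$, so $v\in E_{j+1}$ by smoothness. This contradicts $v\perp E_{j+1}$. ∎

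By Prékopa's theorem, $W$ is convex. Condition (10) holds for $\Psi=\mathrm{id}$, since $V$ is convex near $0$. By Lemma 8, the next lemma completes the proof of Theorem 1. It is related to Thom's gradient conjecture, proved for analytic functions in [KMP]. Our proof uses Łojasiewicz's length argument.

**Lemma 10.** *In class* (II), *for every $x\in\mathcal B$, the limit $\lim_{t\to\infty}t^\beta\varphi_t(x)$ exists and lies in $E$.*

*Proof.* For $w\in E$ define $Q(w)=\min\{P(z):\Pi z=w\}$, and let $\hat w$ denote a minimizer. The function $Q$ is convex, coercive, semialgebraic and positively homogeneous of degree $m$. For $v\in E$ we have $Q(w+v)\le P(\hat w+v)$, with equality at $v=0$. So the convex function $Q$ is differentiable, and hence $C^1$.

*Step 1: comparison with the gradient flow of $Q$.* Near $0$ we have $|\nabla V(z)|\ge V(z)/|z|\ge cV(z)^{1-1/m}$. Therefore $V(\varphi_t(x))\le Ct^{-m/(m-2)}$ for large $t$.

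Let $U=V(b_\varepsilon\,\cdot)/\varepsilon$, and let $y(t)=\varphi_{a_\varepsilon t}(x)/b_\varepsilon$ for $t\in[1,e]$. Then $y'=-\nabla U(y)$ and $U(y)\le C$, so $\int_1^e|y'|^2dt\le C$. By (3), $y=\Gamma_\varepsilon z$ with $z$ bounded. Since $U\circ\Gamma_\varepsilon=G_\varepsilon$, Lemma 9 gives
$$|y-\Pi y|\le C\varepsilon^\kappa,\qquad U(y)\ge Q(\Pi y)-C\varepsilon^\kappa .$$

Let $w$ solve $w'=-\nabla Q(w)$ with $w(1)=\Pi y(1)$. Both $w$ and $\hat w$ are bounded. So $\zeta=\Gamma_\varepsilon\hat w$ satisfies $|\zeta-w|\le C\varepsilon^\kappa$ and $U(\zeta)\le Q(w)+C\varepsilon^\kappa$. Convexity gives
$$\langle y',y-w\rangle\le U(\zeta)-U(y)+C\varepsilon^\kappa|y'|,\qquad\langle w',w-y\rangle\le Q(\Pi y)-Q(w).$$
Adding these, $\frac{d}{dt}|y-w|^2\le C\varepsilon^\kappa(1+|y'|)$. Hence $|y-w|\le C\varepsilon^{\kappa/2}$ on $[1,e]$.

*Step 2: self-similar variables.* Put $\gamma(s)=e^{\beta s}\varphi_{e^s}(x)$. For large integers $n$, apply Step 1 with $a_\varepsilon=e^n$, and put $v_n(s)=e^{\beta s}w(e^s)$ for $s\in[0,1]$. Since $\beta(m-1)=\beta+1$,
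$$v_n'=-\nabla F(v_n),\qquad F(v)=Q(v)-\tfrac\beta2|v|^2 .$$
The curves $v_n$ lie in a fixed compact subset of $E$. For some $q<1$, Step 1 gives
$$\sup_{s\in[0,1]}|\gamma(n+s)-v_n(s)|\le Cq^n,\qquad\text{and so}\qquad|v_{n+1}(0)-v_n(1)|\le Cq^n. \tag{13}$$

*Step 3: finite length.* The function $F$ is $C^1$ and semialgebraic. Łojasiewicz's gradient inequality [BDL] says that $|\nabla F|\ge c|F-F(v)|^{\vartheta}$ near each point $v$, for some $c>0$ and $\vartheta\in(0,1)$. Covering our compact set, we obtain on it
$$|\nabla F|\ge c\operatorname{dist}(F,\mathcal C)^\vartheta$$
for a finite nonempty set $\mathcal C\subset\mathbb R$ and some $\vartheta\in(0,1)$.

The function $\Theta(r)=c^{-1}\int_0^r\operatorname{dist}(r',\mathcal C)^{-\vartheta}dr'$ is locally $(1-\vartheta)$-Hölder. When $F(v_n)\notin\mathcal C$, we have $|v_n'|\le-\frac d{ds}\Theta(F(v_n))$. The remaining times form finitely many intervals, on each of which $v_n$ is constant. With (13), this yields
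$$\operatorname{length}(v_n)\le\Theta(F(v_n(0)))-\Theta(F(v_{n+1}(0)))+Cq^{(1-\vartheta)n}.$$
The lengths are therefore summable, as are the jumps $|v_{n+1}(0)-v_n(1)|$. By (13), $\gamma(s)$ converges to a point of $E$. ∎

## 5. Proof of Theorem 2

The notation of this section is independent of Sections 2–4. Put
$$U=V(r_\varepsilon\,\cdot)/\varepsilon,\qquad Y_t=X_{\tau_\varepsilon t}/r_\varepsilon,\qquad y(t)=\varphi_{\tau_\varepsilon t}(x)/r_\varepsilon,\qquad T=T_\varepsilon/\tau_\varepsilon .$$
Then $dY=-\nabla U(Y)dt+dB$ and $y'=-\nabla U(y)$. Let $\pi\propto e^{-2U}$, let $S_t$ be the semigroup of $Y$, and let $p_t$ be its density with respect to $\pi$. Write $D(t)=\mathrm{TV}_\varepsilon(x,\tau_\varepsilon t)$.

### 5.1 Estimates depending only on the dimension

*The equilibrium law.* The convex body $K=\{U\le1\}$ lies in the closed unit ball and contains a unit vector $v$. By convexity, $\{U\le h\}\subset hK$ for $h\ge1$. Hence
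$$|z|\le\max(1,U(z)),\qquad e^{-2}|K|\le\int e^{-2U}\le\int e^{-U}\le C|K|. \tag{14}$$
It follows that $\int e^{|z|}d\pi\le C$. Fix $R=R(d)$ with $\pi(|z|\le R)\ge\frac12$.

The sets $\frac14K$ and $\frac34v+\frac14K$ lie in $K$, so each has $\pi$-measure at least $c$. On them, $\langle v,z\rangle$ lies in $[-\frac14,\frac14]$ and $[\frac12,1]$ respectively. Thus $\operatorname{Var}_\pi\langle v,\cdot\rangle\ge c$.

A log-concave density on $\mathbb R$ is at most the reciprocal of its standard deviation [LV, Lemma 5.5]. Applying this to the marginal in direction $v$ gives
$$\pi(B)\le Cr\quad\text{for every ball $B$ of radius } r. \tag{15}$$
The Poincaré constant of a log-concave law is at most a universal multiple of its second moment [Bo]. So $S_t$ has spectral gap at least some $\lambda=\lambda(d)>0$.

*Distance to the gradient flow.* Let $N_t=Y_t-y(t)$. By convexity and Itô's formula,
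$$\mathbb E|N_t|^{2k}\le k(2k+d-2)\int_0^t\mathbb E|N_s|^{2k-2}ds .$$
By induction, $\mathbb E|N_t|^{2k}\le\mathbb E|B_t|^{2k}$ for all $k$. Therefore
$$\mathbb E|N_t|^2\le d\,t,\qquad\mathbb E\,e^{|N_t|^2/(4t)}\le2^{d/2}. \tag{16}$$

*Smoothing.* For convex $U$, Wang's Harnack inequality [Wa] with exponent $3/2$ states that
$$S_tf(z)\le\big(S_t(f^{3/2})(z')\big)^{2/3}e^{|z-z'|^2/t}\qquad(f\ge0).$$
We can choose $|z'|\le R$ with $S_t(f^{3/2})(z')\le2\pi(f^{3/2})$. Duality then gives
$$\|p_t(z,\cdot)\|_{L^3(\pi)}\le2e^{(|z|+R)^2/t}. \tag{17}$$

### 5.2 Part (a)

By (17) and the spectral gap,
$$\|S_{2t}(z,\cdot)-\pi\|\le\exp\big((|z|+R)^2/t-\lambda t\big).$$
Since $|y(T)|\le1$, estimate (16) gives $|Y_T|\le1+\sqrt{2dT/\eta}$ with probability at least $1-\eta/2$. The Markov property yields $D(T+C(1+\sqrt T))\le\eta$ for $C=C(d,\eta)$ large.

For $t<T$ we have $U(y)>1$, so $|y|\le U(y)\le\langle y,\nabla U(y)\rangle$. Thus $|y|'\le-1$, and $|y(t)|\ge T-t$. Choose $R'=R'(d,\eta)$ with $\pi(|z|<R')>\frac{1+\eta}2$. If $T-t\ge R'+\sqrt{2dT/(1-\eta)}$, then (16) gives $\mathbb P(|Y_t|<R')\le\frac{1-\eta}2$. Hence $D(t)>\eta$ for such $t$.

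Finally, $Y_t$ lies within distance $\sqrt{2dt/(1-\eta)}$ of $y(t)$ with probability at least $\frac{1+\eta}2$. By (15), $D(t)>\eta$ for $t\le c(d,\eta)$. Multiplying times by $\tau_\varepsilon$ proves (a).

**A criterion.** Suppose that, along some sequence $\varepsilon\to0$,
$$T\text{ is bounded}\qquad\text{and}\qquad\liminf D(t)>0\ \text{ for every }t>0. \tag{18}$$
Then there is no cutoff. Indeed, by (a) a cutoff time would be $O(\tau_\varepsilon)$ along this sequence, which would force $D(t)\to0$ for large $t$.

### 5.3 Part (b)

We first find a sequence $\varepsilon_n\to0$ along which $T$ is bounded and $|y(s)|$ is bounded for each $s>0$. If $x=0$, any sequence will do.

Otherwise, fix $0<\kappa<1-2/p$. The function $h\mapsto r_h$ is continuous, since $r_h$ is nondecreasing and $r_h/h$ is nonincreasing. By hypothesis, $r_h\ge ch^{1/p}$ along a sequence $h\to0$. So $h^\kappa\tau_h$ is unbounded near $0$.

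Following the device of Pólya peaks, let $\varepsilon_n$ maximize $h^\kappa\tau_h$ on $[1/n,V(x)]$. Then $\varepsilon_n\to0$, and
$$\tau_h\le(\varepsilon_n/h)^\kappa\,\tau_{\varepsilon_n}\qquad(\varepsilon_n\le h\le V(x)).$$
At level $V=h$, convexity gives $|\nabla V|^2\ge h^2/r_h^2=h/\tau_h$. So $T_h\le\int_h^{V(x)}\tau_{h'}\,dh'/h'$ for $h\le V(x)$. For every $M\ge1$ we deduce
$$T_{M\varepsilon_n}\le\kappa^{-1}M^{-\kappa}\,\tau_{\varepsilon_n}.$$
Thus $T\le1/\kappa$. Also $U(y(s))\le M$, and hence $|y(s)|\le M$, whenever $s\ge\kappa^{-1}M^{-\kappa}$. This is the required sequence.

Let $g_t$ be the density of $Y_t$ with respect to $\pi$. By (a), fix $s=s(d)>0$ with $D(10s)>\frac12$. By (17) at time $8s$, Minkowski's inequality and (16),
$$\|g_{9s}\|_3\le2\,\mathbb E\,e^{(|Y_s|+R)^2/(8s)}\le2^{1+d/2}e^{(|y(s)|+R)^2/(4s)}\le C$$
along our sequence. Hence $\|g_t-1\|_3\le C$ for all $t\ge9s$.

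By the spectral theorem, $J(t)=\|g_t-1\|_2$ is log-convex on $[9s,\infty)$. Since $J(9s)\le C$ and $J(10s)\ge1$, we get $J(t)\ge C^{-(t-10s)/s}$ for $t\ge10s$. Cauchy–Schwarz gives
$$J(t)^4\le\|g_t-1\|_1\,\|g_t-1\|_3^3\le C\,D(t).$$
So (18) holds, and (b) follows.

### 5.4 Part (c)

By (a) and (b), we need only exclude cutoff when $x\ne0$ and $T$ is bounded along a sequence. By reflection, assume $x>0$. Then $y(0)=x/r_\varepsilon\to+\infty$.

Let $f_0(z)=\max(-1,\min(z,1))$ and $f=f_0-\pi(f_0)$. The two subsets of $K$ used in §5.1 show that $\|f\|_2^2\ge c$. The Dirichlet energy of $f$ is at most $\frac12$. Jensen's inequality for the spectral measure gives
$$\int f\,S_tf\,d\pi\ge\|f\|_2^2\exp\!\Big(-\frac t{2\|f\|_2^2}\Big)\ge c_t>0 .$$
Since $|f|\le2$ and $\pi(S_tf)=0$, we obtain $\int(S_tf)_+\,d\pi\ge c_t/4$.

The function $S_tf$ is nondecreasing, and $f$ has oscillation $2$. Therefore
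$$c_t/4\le\big(S_tf(y(0))\big)_++2\pi\big((y(0),\infty)\big)\le2D(t)+o(1).$$
So (18) holds, and Theorem 2 is proved. ∎

## 6. The regularity assumptions cannot be dropped

Both examples are even convex functions on $\mathbb R$ with $V(0)=V'(0)=0$. We take $x\ne0$.

**A degenerate $C^2$ minimum with cutoff.** Let $V''(z)=1/\log(1/|z|)$ near $0$, with $V''(0)=0$, and extend $V''$ as a continuous function that is positive away from $0$. As $z\downarrow0$,
$$V'(z)\sim\frac z{\log(1/z)},\qquad V(z)\sim\frac{z^2}{2\log(1/z)}.$$
Hence
$$\tau_\varepsilon\sim\log(1/\varepsilon),\qquad T_\varepsilon=\int_{r_\varepsilon}^{|x|}\frac{dz}{V'(z)}\sim\tfrac18\log^2(1/\varepsilon).$$
By Theorem 2(a) there is cutoff, although $V''(0)=0$.

**A $C^\infty$ minimum with neither cutoff nor a gradual profile.** Let $z_n=2^{-n^2}$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put
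$$V''(z)=\sum_{n\ge1}c_n\,\chi(|z|/z_n),$$
where $c_n>0$ decreases so fast that the series converges in $C^\infty$. Then $V$ vanishes to infinite order at $0$, so Theorem 2(b) excludes cutoff.

On $(0,\infty)$ the function $V''$ is nondecreasing, and it equals a constant $k_n>0$ on $[z_n,z_{n-1}/2]$. Let $\varepsilon_n=V(2z_n)\ge k_nz_n^2/2$. Since $V'(z)\le k_nz$ on $[0,z_{n-1}/2]$, for large $n$ we have
$$\tau_{\varepsilon_n}\le\frac8{k_n},\qquad T_{\varepsilon_n}\ge\frac1{k_n}\log\frac{z_{n-1}}{4z_n}.$$
So $T_{\varepsilon_n}/\tau_{\varepsilon_n}\to\infty$, and there is cutoff along $(\varepsilon_n)$.

For any scale $a_\varepsilon$, if $\mathrm{TV}_\varepsilon(x,a_\varepsilon t)$ has a limit in $(0,1)$, then $a_{\varepsilon_n}t/T_{\varepsilon_n}\to1$. This can hold for at most one $t$. Thus no time scale gives a gradual profile, and the finite order assumption in Theorem 1(b) cannot be dropped.
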